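\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\ii}{\mathrm i}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\nz}[1]{\|#1\|_{\Z}}

\begin{document}

\title{THE BIRKHOFF--LEWIS THEOREM FOR HAMILTONIAN PDEs WITHOUT SMOOTHING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bambusi and Berti constructed periodic orbits of long period near an elliptic equilibrium of a Hamiltonian PDE whose nonlinearity gains $d>1$ derivatives. We prove that no gain of derivatives is needed when the frequencies have Sturm--Liouville asymptotics. This applies to Schr\"odinger equations with local nonlinearity, on an interval with a generic potential and on tori of any dimension with a generic smooth convolution potential. For general frequencies we show that the condition $d>1$ is optimal: the theorem is false for $d=1$.
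\end{abstract}

\section{Introduction}

By the theorem of Birkhoff and Lewis [BL34], a nonresonant elliptic equilibrium with nondegenerate twist is a limit of periodic orbits whose periods tend to infinity. Bambusi and Berti [BB05] carried this result over to semilinear PDEs whose nonlinearity gains $d>1$ derivatives. Their assumption holds for the beam equation ($d=2$), but not for the wave equation ($d=1$) or the Schr\"odinger equation ($d=0$), which they had to regularize by a convolution. Here we study what happens for $d\le1$.

The threshold arises as follows. The orbits are sought near $n$--dimensional tori of the normal form which are filled by motions of a common period $T$. One needs the transversal frequencies $\widetilde\Omega_j$ of such a torus to satisfy an inequality like
$$\operatorname{dist}(T\widetilde\Omega_j,2\pi\Z)\ge\delta j^{-d}.$$
The $j$--th condition excludes a proportion $\delta j^{-d}$ of the periods, and for $d\le1$ these proportions are not summable. One could try weaker conditions and a Nash--Moser scheme. The range equation would then be solved only on a Cantor set, whereas the kernel equation is solved by a variational argument which does not locate its solutions (see [BeBo08] for this difficulty in a related problem).

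Our first result, corollary \ref{main}, is that the theorem holds with $d=0$ if the frequencies are integers up to a constant shift and an error $O(j^{-2})$. There is a similar statement for $d=1$. We take $T/2\pi$ rational, an idea going back to Rabinowitz [Rab78]. This disposes of the very high modes, but leaves a number of intermediate modes which grows like a power of $T$. The main point is to find a rational number which suits all of them. We do so by an exponential sum estimate over fractions, with no Diophantine assumption. For $d>1$ we also remove the growth and separation conditions of [BB05] and allow multiple frequencies.

Our second result, theorem \ref{sharp}, is that for $d\le1$ some assumption on the frequencies is necessary. We construct a system which satisfies the hypotheses of [BB05] with $d=1$ and has no Birkhoff--Lewis orbits near the origin. The perturbation confines the solutions of the kernel equation to the phases at which the orbit resonates with a high mode, and it forces that mode.

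The closest earlier work is that of Biasco and Di Gregorio, who treated the wave equation with constant mass, first for small mass [BD06] and then in [BD10], where the orbits accumulate at the origin. Our abstract result applies to this equation, and also to wave equations with a generic potential. For Schr\"odinger equations with local nonlinearity, periodic solutions were obtained for instance in [KP96, GP06, GP09]. In the last two papers they may involve many resonant modes, but their periods stay close to a period of the linear equation. We know of no earlier Birkhoff--Lewis theorem with $d=0$. The seminormal form and the variational reduction used below follow [BB05], which in turn builds on [ACE87, BBV04].

\section{Main results}

Fix weights $w_j\ge1$; in [BB05] one has $w_j=j^se^{aj}$. Let $E_d$ be the space of complex sequences with
$$\|z\|_d^2:=\sum_{j\ge1}j^{2d}w_j^2|z_j|^2<\infty .$$
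The phase space is $E:=E_0$, with norm $\|\cdot\|$, and $\langle\cdot,\cdot\rangle$ is the product of $\ell^2$. We consider
\begin{equation}\label{ham}
H=\sum_{j\ge1}\omega_j|z_j|^2+P(z)\equiv H_0+P,\qquad \dot z_j=\ii\omega_jz_j+\ii\frac{\partial P}{\partial\bar z_j},
\end{equation}
where $P$ is real, with Taylor expansion $P_3+P_4+\dots$ at the origin. Solutions are continuous curves in $E$ which satisfy the equations componentwise. We write $\nabla=\partial/\partial\bar z$, and $\nz{\cdot}$ for the distance to the nearest integer.

Fix $n\ge2$. Put $x=(z_1,\dots,z_n)$, $y=(z_j)_{j>n}$, $I_i=|x_i|^2$ and $\omega=(\omega_1,\dots,\omega_n)$. Put $\Omega_j=\omega_j$ for $j>n$; the symbol $\Omega$ denotes both this sequence and the corresponding diagonal operator. We assume
\begin{itemize}
\item[(A)] $\Omega_j\to+\infty$.
\item[(S)] $\nabla P\in C^\infty(\mathcal U,E_d)$, where $d\ge0$ and $\mathcal U$ is a neighbourhood of $0$ in $E$.
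\end{itemize}
We also assume one of the following two conditions.
\begin{itemize}
\item[(NR)] The divisors $\omega\cdot p+\Omega\cdot l$, for integer vectors with $|l|_1\le2$ and $0<|p|_1+|l|_1\le5$, are bounded away from zero. No condition is imposed on the differences $\Omega_i-\Omega_j$.
\item[(NR$'$)] $P_3=0$. Moreover, the monomials which occur in $P_4+P_5$, are at most quadratic in $y$ and are not products of factors $|z_j|^2$ have divisors bounded away from zero.
\end{itemize}
Here the divisor of $z^\mu\bar z^\nu$ is $\sum\omega_j(\mu_j-\nu_j)$. In [BB05] the divisors are stated to be nonzero, but the proof uses a uniform lower bound, for $\Omega_i-\Omega_j$ as well.

\begin{proposition}\label{nf}
There is a smooth symplectic map $\mathcal T$, defined near $0\in E$, with $\|\mathcal T(z)-z\|\le C\|z\|^2$ and
\begin{equation}\label{normal}
H\circ\mathcal T=\omega\cdot I+\tfrac12AI\cdot I+\langle(\Omega+B(I))y,y\rangle+\hat G+K .
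\end{equation}
Here $A$ is a symmetric matrix. The operator $B(I):E\to E_d$ is bounded, symmetric and linear in $I$. The polynomial $\hat G$ is at least cubic in $y$, the function $K$ vanishes to order six at $0$, and both satisfy (S). Under (NR\/$'$), $\hat G$ has no terms of degree three, $B(I)=\operatorname{diag}(B_j\cdot I)$, and $A$, $B_j$ are the corresponding coefficients of $P_4$.
\end{proposition}

The proof is in the Appendix. Put $\hat\Omega:=\Omega-B(A^{-1}\omega)$. Our nondegeneracy condition is
\begin{itemize}
\item[(ND)] $\det A\ne0$, and $\Pi\hat\Omega\Pi$ is invertible on the range of $\Pi$ for every eigenprojector $\Pi$ of $\Omega$.
\end{itemize}
If $B$ is diagonal, we set $v_j:=A^{-1}B_j$. The second condition then reads $\hat\Omega_j=\Omega_j-v_j\cdot\omega\ne0$, as in [BB05].

Let $R=2+|\omega|_\infty$ and $\cK:=\xi_0+2\pi A^{-1}[-R,R]^n$. Since $n\ge2$, we can fix $\xi_0$ so that $\cK$ lies in $(0,\infty)^n$ and does not meet $\R A^{-1}\omega$. We look for $T>0$, $k\in\Z^n$ and $M\ge M_0\ge1$ such that
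\begin{itemize}
\item[(H1)] $\xi:=A^{-1}(2\pi k-T\omega)\in\cK$.
\item[(H2)] The operators $D_l:=2\pi l-T\Omega-B(\xi)$, $l\in\Z$, are invertible. The norm of $D_l^{-1}:E_d\to E$ is at most $M$ for all $l$, and at most $M_0$ for $|l|\le6|k|_\infty$.
\end{itemize}
Under (H1), and with $K$ neglected, the torus $\{I=\xi/T,\ y=0\}$ is filled by $T$--periodic orbits. Note that (H1) holds for the componentwise integer part
$$k(T):=\lfloor(T\omega+A\xi_0)/2\pi\rfloor .$$

\begin{proposition}\label{trace}
Assume (A,ND) and $d>1$. For every $\varepsilon>0$ there is $M$ such that, in every sufficiently distant unit interval, (H2) holds with $k=k(T)$ and $M_0=M$ outside a set of $T$ of measure at most $\varepsilon$.
\end{proposition}

\begin{proof}
Let $C_0>0$ bound the norm of $B(\xi):E\to E_d$ on $\cK$. We first require
\begin{equation}\label{high}
\operatorname{dist}(T\Omega_j,2\pi\Z)\ge2C_0j^{-d}\quad\text{whenever }\Omega_j>\Lambda .
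\end{equation}
This removes measure at most $C\sum_{\Omega_j>\Lambda}j^{-d}$, which is less than $\varepsilon/2$ for a large $\Lambda$.

Next let $\mu\le\Lambda$ be an eigenvalue of $\Omega$, with projector $\Pi$. The matrix $\Pi D_l\Pi$ has an inverse of norm at most $1$ unless $|2\pi l-T\mu|\le C_0+1$. So only boundedly many pairs $(k,l)$ matter on a unit interval. For each of them
$$D_l=2\pi l-T\hat\Omega-2\pi B(A^{-1}k).$$
Thus $\det\Pi D_l\Pi$ is a polynomial in $T$ with the fixed nonzero leading coefficient $\pm\det\Pi\hat\Omega\Pi$. We remove neighbourhoods of its roots, of total measure $\varepsilon/2$. For the remaining $T$, all the matrices $(\Pi D_l\Pi)^{-1}$ are bounded independently of $T$.

Let $g>0$ be the least distance from an eigenvalue $\mu\le\Lambda$ to another eigenvalue, and let $T$ be large. Suppose that $|2\pi l-T\mu|\ge gT/2$ for all $\mu\le\Lambda$. By (\ref{high}), $|2\pi l-T\Omega_j|\ge2C_0j^{-d}$ for all $j$, and a Neumann series bounds $D_l^{-1}$ by $1/C_0$. Otherwise $|2\pi l-T\mu|<gT/2$ for one such $\mu$. Then $(1-\Pi)D_l(1-\Pi)$ has an inverse of norm $O(1/T)$ on $E$. Its Schur complement is $\Pi D_l\Pi+O(1/T)$, which has a bounded inverse.
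\end{proof}

For $d\in\{0,1\}$ and diagonal $B$ we introduce the following asymptotic condition.
\begin{itemize}
\item[(AS)] There are integers $N_j=O(j^C)$, $c\in\R$ and $v\in\R^n$ such that
$$j^d\Omega_j=N_j+c+O(j^{-2}),\qquad j^dv_j=v+O(j^{-2}),$$
and $(\hat c,v)\notin\Z^{n+1}$, where $\hat c:=c-v\cdot\omega$.
\end{itemize}

\begin{proposition}\label{arith}
Assume (A,ND,AS). There is $M_0$ such that, for every large integer $X$, conditions (H1,H2) hold for some $k$ and some $T$ with $X\le T/2\pi\le3X/2+1$, with $M=X/\log X$.
\end{proposition}

This is proved in section \ref{s:arith}. Put $\alpha=2$ if (NR$'$) holds, and $\alpha=1$ otherwise.

\begin{theorem}\label{persist}
Assume $\det A\ne0$. There are $c_0,C>0$ with the following property. Let (H1,H2) hold, put $\eta=T^{-1/2}$ and suppose $MM_0\eta^\alpha\le c_0$. Then (\ref{normal}) has at least $n$ geometrically distinct orbits of the form
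\begin{equation}\label{ansatz}
x_i=\eta\sqrt{\xi_i+\varrho_i}\;e^{\ii(\phi_i+2\pi k_it/T+\psi_i)},\qquad y=\eta u,
\end{equation}
where $\phi$ is constant, $\psi,\varrho,u$ are $T$--periodic, and $|\psi|+|\varrho|+\|u\|\le CM_0\eta^2$.
\end{theorem}

In the original variables this gives the existence result.

\begin{corollary}\label{main}
Assume (A,S,ND) and one of the following:
\begin{itemize}
\item[(a)] $d>1$, with (NR) or (NR\/$'$);
\item[(b)] $d=0$ or $d=1$, with (NR\/$'$) and (AS).
\end{itemize}
Then every interval $[T_1,2T_1]$ with $T_1$ large contains a $T$ for which (\ref{ham}) has at least $n$ geometrically distinct $T$--periodic orbits satisfying, for all $t$ and all $i\le n$,
\begin{equation}\label{size}
C^{-1}T^{-1/2}\le|x_i(t)|\le CT^{-1/2},\qquad\|y(t)\|\le CT^{-1}.
\end{equation}
Their minimal periods tend to infinity with $T_1$. In case (a) the set of such $T$ has density one.
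\end{corollary}

\begin{proof}
In both cases $MM_0\eta^\alpha\to0$, so only the claim on minimal periods needs an argument. Put $\nu:=2\pi k/T=\omega+A\xi/T$. By (\ref{ansatz}), if $T'$ is the minimal period, then $T'\nu/2\pi$ is a nonzero integer vector. If $T'$ stayed bounded along a sequence, this vector would be constant along a subsequence. Since $\nu\to\omega$, it would be a multiple of $\omega$. Then $A\xi\in\R\omega$, contrary to the choice of $\cK$.
\end{proof}

It is natural to ask whether (AS) can simply be dropped. It cannot.

\begin{theorem}\label{sharp}
Let $n\ge2$, $d_1\ge1$ and $w_j=j^se^{aj}$ with $a>0$, $s\ge0$. Let $\omega_1,\dots,\omega_n,1$ be rationally independent. There are distinct frequencies $\Omega_j$ with $\Omega_j/j^{d_1}\to1$, a function $P$ and a number $T_0$ such that:
\begin{itemize}
\item[(i)] $P-\frac12\sum_{i\le n}I_i^2$ is flat at the origin, (A,NR,NR\/$'$,ND) hold, and (S) holds with $d=1$ on the ball $\|z\|<2$;
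\item[(ii)] for no $T\ge T_0$ is there a $T$--periodic solution with $\sup_t\|z(t)\|\le1$ and $T^{-2}\le I_i(0)\le T^{-1/2}$ for all $i\le n$.
\end{itemize}
If $d=1$ is replaced by any $d\in[0,1)$, one can take $\Omega_j=j$. If $a=0$, the same statements hold with $\nabla P$ of any prescribed finite class $C^r$, provided $s$ is large enough.
\end{theorem}

\begin{remark}\rm
By (ii), no orbit satisfies (\ref{size}) with $T$ large. The system is already in the form (\ref{normal}) and satisfies every stated hypothesis of [BB05] except $d>1$. The example with $d=0$ and $\Omega_j=j$ satisfies all the assumptions of case (b) except $(\hat c,v)\notin\Z^{n+1}$, so this condition cannot be omitted either. We do not know whether there are counterexamples with $P$ analytic, with $a=0$ and $P\in C^\infty$, or with $d=1$ and uniformly separated frequencies.
\end{remark}

\section{Proof of theorem \ref{persist}}

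We insert (\ref{ansatz}) in the equations of (\ref{normal}) and take $T$ as the unit of time. With $x_i=\eta\sqrt{\xi_i+\varrho_i}\,e^{\ii\theta_i}$, define
$$W(\theta,\varrho,u):=\langle B(\varrho)u,u\rangle+\eta^{-4}(\hat G+K)(x,\eta u).$$
Then $\zeta=(\psi,\varrho,u)$ must be a $1$--periodic solution of
\begin{equation}\label{system}
-\dot\varrho=\partial_\theta W,\qquad\dot\psi-A\varrho=\partial_\varrho W,\qquad-\ii\dot u-(T\Omega+B(\xi))u=\nabla_uW,
\end{equation}
where $\theta=\phi+2\pi kt+\psi$. Denote the triple of right hand sides by $N(\phi,\zeta)$. We work in $\cX_d:=C(\R/\Z;\R^{2n}\times E_d)$, with the supremum norm and the pairing
$$(\zeta,f):=\int_0^1\big(\psi\cdot f_1+\varrho\cdot f_2+2\operatorname{Re}\langle u,f_3\rangle\big)\,dt .$$
All constants in this section are independent of $T,k,M,M_0,\phi$.

\subsection{The range equation}

\begin{lemma}\label{linear}
There is a linear operator $\cG:\cX_d\to\cX_0$, of norm at most $CM$, such that $\zeta=\cG f$ satisfies $\int_0^1\psi=0$ and
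$$-\dot\varrho=f_1-\int_0^1f_1,\qquad\dot\psi-A\varrho=f_2,\qquad-\ii\dot u-(T\Omega+B(\xi))u=f_3 .$$
It commutes with time translations, and $(\cG f,g)=(\cG g,f)$.
\end{lemma}

\begin{proof}
The first equation determines $\varrho$ up to a constant, which is fixed by the mean of the second. This gives $|\psi|+|\varrho|\le C\sup(|f_1|+|f_2|)$.

If $f_3=\sum f_{3,l}e^{2\pi\ii lt}$ is a trigonometric polynomial, put $u=\sum D_l^{-1}f_{3,l}e^{2\pi\ii lt}$. By Parseval's identity and (H2), the norm of $u$ in $L^2(0,1;E)$ is at most $M\sup\|f_3\|_d$. The group $e^{\ii tT\Omega}$ is unitary on $E$ and $B(\xi)$ is bounded. Hence $e^{\ii t(T\Omega+B(\xi))}$ is uniformly bounded for $|t|\le1$, and Duhamel's formula gives
$$\|u(t)\|\le C\big(\|u(t')\|+\sup\|f_3\|\big),\qquad t,t'\in[0,1].$$
Integration in $t'$ yields the bound. The symmetry follows by integrating by parts. General $f$ are treated by density.
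\end{proof}

\begin{lemma}\label{contraction}
If $C_1$ is large and $c_0$ is small, then $\zeta\mapsto\cG N(\phi,\zeta)$ is a contraction of the ball of radius $r=2C_1M_0\eta^2$ in $\cX_0$. Its fixed point $\zeta(\phi)$ is smooth in $\phi\in\T^n$.
\end{lemma}

\begin{proof}
We first show that $\|\cG N(\phi,0)\|\le C_1M_0\eta^2$. Only $K$ contributes to $N(\phi,0)$, whose first two components are therefore $O(\eta^2)$. By Taylor's formula the third is
$$\eta^2F_5+\eta^3F_6+O(\eta^4)\quad\text{in }E_d,$$
where $F_m$ is a polynomial of degree $m$ in the variables $e^{\pm\ii\theta_i}$, with bounded coefficients in $E_d$. For $\theta=\phi+2\pi kt$, these polynomials contain boundedly many harmonics, all with $|l|\le6|k|_\infty$. By (H2) they contribute $O(M_0\eta^2)$. The remainder contributes $O(M\eta^4)=O(\eta^2)$.

We next bound $\partial_\zeta N:\cX_0\to\cX_d$ on the ball. The term $K$ contributes $O(\eta^2)$, and $\langle B(\varrho)u,u\rangle$ contributes $O(r)$. Every term of $\hat G$ has degree at least $\alpha+2$ and is at least cubic in $y$, so $\hat G$ contributes $O(\eta^{\alpha-2}r)$. Thus $\cG N$ has Lipschitz constant at most $CMM_0\eta^\alpha\le1/2$, and it maps the ball into itself. Composition with a smooth map is smooth on spaces of continuous loops, so the implicit function theorem gives the last claim.
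\end{proof}

\subsection{The kernel equation}

The function $\zeta(\phi)$ solves (\ref{system}) if and only if $\int_0^1\partial_\theta W\,dt=0$. Write $\zeta=\zeta(\phi)$ and $N=N(\phi,\zeta(\phi))$, and define the reduced action
$$S(\phi):=\tfrac12(\zeta,N)-\int_0^1W(\phi+2\pi kt+\psi,\varrho,u)\,dt .$$
Since $\zeta=\cG N$ and $\cG$ is symmetric, the total derivatives with respect to $\phi$ satisfy $(\zeta,dN)=(d\zeta,N)$. Therefore $\partial_\phi S=-\int_0^1\partial_\theta W\,dt$, and the critical points of $S$ give solutions.

By uniqueness of the fixed point, replacing $\phi$ by $\phi+2\pi kt_0$ translates $\zeta$ in time by $t_0$. So $S$ is a smooth function on the quotient of $\T^n$ by the circle $\{2\pi kt_0\}$, which is a torus of dimension $n-1$. By the Lusternik--Schnirelmann theorem it has at least $n$ critical points. One recovers $\phi$ from a solution as the mean of $\theta(t)-2\pi kt$. Hence different points of the quotient give geometrically distinct orbits, and theorem \ref{persist} is proved.

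\section{Proof of proposition \ref{arith}}\label{s:arith}

Write $T=2\pi\tau$, $a_j:=j^d\hat\Omega_j$ and $j^d\Omega_j=N_j+c+\beta_j$. Then $\inf|a_j|>0$, $a_j=O(j^C)$ and $\beta_j=O(j^{-2})$. Put
$$f_j:=\tau a_j+j^dv_j\cdot k,\qquad f:=\tau\hat c+v\cdot k .$$
Under (H1) the vector $k-\tau\omega$ is bounded, so that
\begin{equation}\label{phase}
f_j=\tau N_j+f+\tau\beta_j+O(j^{-2}).
\end{equation}
The entries of $D_l$ are $2\pi(l-j^{-d}f_j)$. Since $j^d$ is an integer, their modulus is at least $j^{-d}\nz{f_j}$. By (A) there is $j_0$, independent of $X$, such that their modulus is at least $1$ if $j>j_0$ and $|l|\le6|k|_\infty$. Hence it is enough to obtain, for some fixed $\sigma_0>0$,
\begin{equation}\label{goal}
\nz{f_j}\ge\sigma_X:=\frac{\log X}{X}\quad(j>n),\qquad\nz{f_j}\ge\sigma_0\quad(n<j\le j_0).
\end{equation}

\subsection{A random rational period}

We shall choose an integer $Q$ with $\lfloor X^{0.1}\rfloor\le Q\le X^{0.98}$ and a nonempty set $\cM$ of integers in $[X,3X/2]$. Given these, put
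$$\tau=m+\frac pq,\qquad k=k(2\pi m)+k'.$$
Here $q$ is uniform in $\{Q,\dots,2Q-1\}$, then $p$ is uniform in $\{0,\dots,q-1\}$, and $m$ is uniform in $\cM$. If $\hat c\notin\Z$, we take $k'=0$. Otherwise $v\cdot e_i\notin\Z$ for some basis vector $e_i$, and $k'$ is uniform in $\{0,e_i\}$. The choices of $(p,q)$, $m$ and $k'$ are independent. Condition (H1) always holds.

\begin{lemma}\label{tail}
There is $\gamma>0$, depending only on $(\hat c,v)$, such that $\nz{qf}\ge\gamma$ with probability at least $1/6$.
\end{lemma}

\begin{proof}
Increasing $p$ by one adds $\hat c$ to $qf$. So, if $\hat c\notin\Z$, one of any two consecutive values of $p$ gives $\nz{qf}\ge\nz{\hat c}/2$. If $\hat c\in\Z$, then $qf\equiv qv\cdot k$ modulo $1$. One of the two values of $k'$ gives $\nz{v\cdot k}\ge\nz{v\cdot e_i}/2$. For that value, one of any two consecutive $q$ gives $\nz{qf}\ge\nz{v\cdot e_i}/4$.
\end{proof}

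Call $j$ \emph{dangerous} if $X|\beta_j|+j^{-2}>\gamma'/Q$, where $\gamma'$ is a small constant. Dangerous indices satisfy $j\le C(QX)^{1/2}$. For the other indices, (\ref{phase}) and $q\tau N_j\in\Z$ give $\nz{qf_j-qf}\le\gamma/2$. On the event of lemma \ref{tail} they therefore satisfy $\nz{f_j}\ge\gamma/(4Q)\ge\sigma_X$.

To treat the dangerous indices, let $Y_j(m)$ and $Y(m)$ be the values of $f_j$ and $f$ at $p=0$, $k'=0$. Then
\begin{equation}\label{Y}
f_j=\frac pq\,a_j+Y_j(m)+j^dv_j\cdot k',\qquad Y_j(m)\equiv Y(m)+m\beta_j+O(j^{-2})\pmod1 .
\end{equation}
Define $\rho_j(\sigma):=\sup_{b\in\R}\mathbf P(\nz{Y_j-b}\le\sigma)$.

\begin{lemma}\label{farey}
For $j\le X$ and $1/X\le\sigma\le1/4$ one has $\mathbf P(\nz{f_j}\le\sigma)\le\rho_j(\sigma)$, and also
\begin{equation}\label{fourier}
\mathbf P(\nz{f_j}\le\sigma)\le C\sigma\log\frac1\sigma+C\,\frac{X^{0.001}}{Q}\,\rho_j(\sigma)^{1/2}.
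\end{equation}
\end{lemma}

\begin{proof}
The first bound follows by conditioning on $p,q,k'$. For the second, put $e(t)=e^{2\pi\ii t}$ and let $h$ be an integer with $1\le|h|\le X$. Summing the geometric series in $p$ gives
$$\Big|\mathbf E\,e\Big(\frac{ha_jp}{q}\Big)\Big|\le\frac1Q\sum_q\frac{2}{1+\operatorname{dist}(ha_j,q\Z)}\le\frac2Q\sum_{\substack{r\in\Z\\|r-ha_j|\le Q}}\frac{\#\{q\in[Q,2Q):q\mid r\}}{1+|r-ha_j|}.$$
The term $r=0$ is $O(1/|h|)$. The other $r$ are $O(X^C)$, so they have $O(X^\epsilon)$ divisors for every $\epsilon>0$. Thus
\begin{equation}\label{expsum}
|\mathbf E\,e(ha_jp/q)|\le C/|h|+CX^{0.001}/Q .
\end{equation}

Let $L=\lfloor1/(2\sigma)\rfloor$ and $c_h=L^{-1}(1-|h|/L)$ for $|h|<L$, so that $\sum c_h=1$. The Fej\'er kernel $F(t)=\sum c_he(ht)$ satisfies $0\le F(t)\le C(1+L\nz t)^{-2}$, and $F(t)\ge4/\pi^2$ if $\nz t\le\sigma$. By independence,
$$\mathbf P(\nz{f_j}\le\sigma)\le C\,\mathbf EF(f_j)\le C\sum_hc_h\,|\mathbf E\,e(ha_jp/q)|\,|\mathbf E\,e(hY_j)| .$$
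The term $h=0$ and the first term of (\ref{expsum}) contribute $O(\sigma\log(1/\sigma))$. For the rest, let $Y_j'$ be an independent copy of $Y_j$. Then
$$\Big(\sum_hc_h|\mathbf E\,e(hY_j)|\Big)^2\le\sum_hc_h|\mathbf E\,e(hY_j)|^2=\mathbf EF(Y_j-Y_j')\le C\rho_j(\sigma),$$
which proves (\ref{fourier}).
\end{proof}

By (\ref{fourier}) we can fix $\sigma_0$ so that, for large $X$, the second condition in (\ref{goal}) fails with probability less than $1/12$. It remains to choose $Q$ and $\cM$ so that
\begin{equation}\label{sum}
\sum_{j\ \mathrm{dangerous}}\mathbf P(\nz{f_j}\le\sigma_X)\to0\qquad\text{as }X\to\infty .
\end{equation}

\subsection{Choice of the parameters}

There are $O(X^{0.99})$ dangerous indices. So the first term of (\ref{fourier}) contributes $o(1)$ to (\ref{sum}), and we disregard it. Write $\rho_j=\rho_j(\sigma_X)$ and $\delta=X^{-0.94}$. We distinguish two cases, according to whether the values of $Y$ are spread out or concentrated.

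\medskip\noindent
\emph{Case 1: for every $b$, the proportion of integers $m\in[X,3X/2]$ with $\nz{Y(m)-b}\le\delta$ is at most $X^{-0.03}$.}

Let $\cM$ consist of all the integers in $[X,3X/2]$, and let $Q=\lfloor X^{0.98}\rfloor$. By (\ref{fourier}) with $\rho_j\le1$, the indices $j\le X^{0.97}$ contribute $O(X^{-0.009})$. For $j>X^{0.97}$, formula (\ref{Y}) gives $Y_j\equiv Y+O(\delta)$, hence $\rho_j\le CX^{-0.03}$. These indices contribute
$$O\big(X^{0.99+0.001-0.98-0.015}\big)=o(1).$$

\medskip\noindent
\emph{Case 2: for some $b$ that proportion exceeds $X^{-0.03}$.}

Let $\cM$ be the set of those $m$, so that $\#\cM\ge X^{0.97}/2$, and let $Q=\lfloor X^{0.1}\rfloor$. Dangerous indices now satisfy $j\le CX^{0.55}$. By (\ref{fourier}), those with $j^{-2}>\gamma'/(2Q)$ contribute $O(X^{0.001}Q^{-1/2})=o(1)$.

The other dangerous indices have $|\beta_j|\ge\gamma'/(2QX)$. Put $\delta_j=C(\delta+j^{-2})\ge|\beta_j|$. By (\ref{Y}), if $m\in\cM$ and $Y_j(m)$ lies in a given arc of length $2\sigma_X$, then $m\beta_j$ lies in a given arc of length $\delta_j$. The number of such $m$ is at most
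$$C(1+X|\beta_j|)\,\delta_j/|\beta_j|\le CQX\delta_j .$$
Therefore $\rho_j\le CX^{0.13}(\delta+j^{-2})$. For $j\le X^{0.2}$ this gives $\rho_j^{1/2}\le CX^{0.065}/j$, and by (\ref{fourier}) these indices contribute $O(X^{-0.034}\log X)$. For $j>X^{0.2}$ we use the first bound of lemma \ref{farey}. These indices contribute at most
$$CX^{0.13}\big(X^{0.55-0.94}+X^{-0.2}\big)=o(1).$$

So (\ref{sum}) holds in both cases, and (\ref{goal}) has positive probability. This proves proposition \ref{arith}.

\section{Proof of theorem \ref{sharp}}

\subsection{The frequencies}

We need frequencies for which every period is nearly resonant, in the following sense.
\begin{itemize}
\item[(C)] There are $\tau_0\ge1$ and an integer $C_*$ with this property. For all $\varepsilon>0$ and $\tau_1>\tau_0$ there are arbitrarily large $J$ such that every $\tau\in[\tau_0,\tau_1]$ satisfies $\nz{\tau\Omega_j}\le\varepsilon j^{-d}$ for some $j\in[J,J^{C_*}]$.
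\end{itemize}
Fix $\gamma>0$ such that $\nz{\omega\cdot p}\ge3\gamma$ for $0<|p|_1\le5$. Then (NR) holds whenever each $\Omega_j$ is a positive integer plus some $\Delta_j\in[0,\gamma]$.

For $d<1$, the sequence $\Omega_j=j$ satisfies (C). Indeed, Dirichlet's theorem gives $1\le m\le J^{C_*-1}$ with $\nz{mJ\tau}\le J^{1-C_*}$. It suffices to take $j=mJ$ and $C_*(1-d)>1$. In this case we put $d_1=1$.

\begin{lemma}
There are distinct $\Omega_j$ of the above form, with $\Omega_j/j^{d_1}\to1$, which satisfy (C) with $d=1$.
\end{lemma}

\begin{proof}
Let $\tau_0=2/\gamma$. For each large integer $N$ in turn, we assign finitely many frequencies so as to obtain (C) with $\varepsilon=1/N$ and $\tau_1=N$.

Put $K=12N^3$. Choose $t_1,\dots,t_m\in[\tau_0,N]$ such that every $\tau\in[\tau_0,N]$ satisfies $|1/\tau-1/t_\nu|\le2^{-K}/K$ for some $\nu$. For $0\le i<K$ let
$$U_i:=\big\{u\in[0,1]:\ -2^iu\in[i/K,(i+1)/K]+\Z\big\}.$$
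This set has measure $1/K$ and at most $2^K$ components. Let $S_{\nu i}$ be the set of points of $[0,\gamma]$ within distance $2^{-K}/K$ of $U_i/t_\nu$. It has measure at most $3/K$ and at most $2^K$ components.

Take a very large integer $\Lambda$. Put $\Lambda_{\nu i}=2^{K\nu-i}\Lambda$ and $J_{\nu i}=\lceil\Lambda_{\nu i}^{1/d_1}\rceil$. The blocks of indices $J_{\nu i}\le j\le(1+1/N)J_{\nu i}$ are disjoint, and lie beyond those used before. They are contained in $[J,J^2]$, where $J=\lfloor\Lambda^{1/d_1}\rfloor$. On each block we put $\Omega_j=\Lambda_{\nu i}+\Delta_j$. We choose the $\Delta_j$ so that every point of $S_{\nu i}$ is at distance less than $1/(2N^2J_{\nu i})$ from one of them. The block is long enough for this, because
$$(3/K)\,2N^2J_{\nu i}+2^K\le J_{\nu i}/N .$$

Given $\tau$, choose $\nu$ as above, and then $i$ with $2^{K\nu}\Lambda\tau\in[i/K,(i+1)/K]+\Z$. Let $u\in[0,1)$ be congruent to $-\Lambda_{\nu i}\tau$ modulo $1$. Then $u\in U_i$, so $u/\tau\in S_{\nu i}$. Hence some $j$ in the block satisfies
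$$\nz{\tau\Omega_j}\le\tau\,|\Delta_j-u/\tau|<\frac1{2NJ_{\nu i}}\le\frac1{Nj}.$$

Outside all blocks put $\Omega_j=\lfloor j^{d_1}\rfloor+\Delta_j$. Small changes of the $\Delta_j$ make all frequencies distinct. The relative length of the blocks tends to zero, so $\Omega_j/j^{d_1}\to1$.
\end{proof}

\subsection{The perturbation}

Write $x_i=\sqrt{I_i}e^{\ii\theta_i}$. For a primitive vector $k\in\Z^n$, let $\Gamma_k$ be the set of $I$ such that, for some $T\ge T_0$,
\begin{equation}\label{Gamma}
T(\omega+I)\in\{2\pi k,4\pi k,\dots\},\qquad\tfrac12T^{-2}\le I_i\le2T^{-1/2}\quad(i\le n).
\end{equation}
On $\Gamma_k$ we write $\omega+I=k/\tau(I)$. Since $\omega$ is not parallel to $k$, the set $\Gamma_k$ stays away from $0$. So $T$ is bounded in (\ref{Gamma}), and $\Gamma_k$ is a compact subset of $(0,\infty)^n$. These sets are disjoint, and $|I|\le C|k|^{-1/2}$ on $\Gamma_k$. Any given finite number of them are empty if $T_0$ is large. We fix $T_0$ so that $\tau(I)\ge\tau_0$ on all of them.

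For each nonempty $\Gamma_k$ choose $\chi_k\in C_c^\infty((0,\infty)^n)$, nonnegative and equal to $1$ near $\Gamma_k$. We take the supports disjoint and shrinking to $0$ as $|k|\to\infty$. The perturbation will be
$$P=\tfrac12|I|^2+\sum_kP_k ,$$
with $P_k$ a multiple of $\chi_k$.

Fix $k$. Let $r=|k|_1$ if $a>0$, and let $r\ge1$ be the prescribed smoothness if $a=0$. From now on constants may depend on $k$ and $r$, but not on $\varepsilon\le1$ or $J$. Let $J$ be given by (C), with $\tau_1>\max_{\Gamma_k}\tau$, and put
$$L=\lceil J^{d_1C_*+1}\rceil,\qquad\delta=J^{-b},\qquad\kappa=\delta^{2r+6}.$$
The exponent $b=b(r,d_1,C_*)$ is chosen so that $\delta J^{2C_*}L^{r+3}\to0$ as $J\to\infty$. Moreover
\begin{equation}\label{weight}
J^{C_*}L^2w_J^{-2}=o(\kappa).
\end{equation}
This is automatic if $a>0$. If $a=0$, it holds for $s\ge s_0(r,d_1,C_*)$.

Let $\{I^\nu\}$ be a maximal $\delta^2$--separated subset of $\Gamma_k$. By (C), for each $\nu$ there are $j_\nu\in[J,J^{C_*}]$, an integer $l_\nu\in[1,L]$ and an angle $\psi_\nu$ such that
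\begin{equation}\label{res}
\Omega_{j_\nu}+\varepsilon j_\nu^{-d}\cos\psi_\nu=l_\nu/\tau(I^\nu).
\end{equation}
Let $g$ be smooth and $2\pi$--periodic, with $g'=1$ outside $[-\delta^2,\delta^2]+2\pi\Z$ and $\|g\|_{C^m}\le C_m\delta^{-2m}$. Let $\beta\ge0$ be a fixed smooth function on $\R^n$, equal to $1$ on the ball of radius $2$ and supported in the ball of radius $3$. Put
$$F(I,\psi):=\sum_\nu\beta\big((I-I^\nu)/\delta^2\big)\,g(\psi-\psi_\nu).$$
Boundedly many terms are nonzero at each point, so $\|F\|_{C^m}\le C_m\delta^{-2m}$. Suppose that $\operatorname{dist}(I,\Gamma_k)\le\delta^2$. Then one of the factors $\beta$ equals $1$, and hence
\begin{equation}\label{trap}
\partial_\psi F(I,\psi)<1\ \Longrightarrow\ |I-I^\nu|\le3\delta^2\ \text{ and }\ |\psi-\psi_\nu|\le\delta^2\quad\text{for some }\nu .
\end{equation}
Here angles are compared modulo $2\pi$.

Choose $p,q\in\Z^n$ with $p\ne0$, $p\cdot k=0$ and $q\cdot k=1$. With $\psi=p\cdot\theta$ and $\vartheta=q\cdot\theta$, define
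$$P_k:=\chi_k(I)\Big[\kappa F(I,\psi)+\sum_{j=J}^{J^{C_*}}\Big(\varepsilon j^{-d}|y_j|^2\cos\psi+\frac{2\delta}{w_j}\operatorname{Re}\sum_{l=1}^Le^{\ii l\vartheta}\,\bar y_j\Big)\Big].$$
On the ball $\|z\|<2$, the $C^r$ norm of $\nabla P_k$ with values in $E_d$ is at most
$$C\big(\kappa\delta^{-2r-2}+\varepsilon+\delta J^{2C_*}L^{r+3}\big).$$
Choosing first $\varepsilon$ and then $J$, we make it smaller than $2^{-|k|_1}$. The series defining $P$ then has the required smoothness. Each $P_k$ vanishes near $x=0$, so $A=1$, $B=0$, and (i) holds.

\subsection{Absence of periodic orbits}

We show that (ii) holds if, for each $k$, the number $J$ is large enough. Suppose that $z(t)$ is a solution of the kind excluded in (ii).

Where all the $\chi_k$ vanish, so do all the $\nabla P_k$. If $z(t)$ met that set, then by uniqueness $I$ would be constant and $\dot\theta=\omega+I$. Periodicity would put $I$ in some $\Gamma_k$, where $\chi_k=1$, a contradiction. So $I(t)$ stays in $\{\chi_k>0\}$ for a single $k$. In particular $T\le I_1(0)^{-2}\le C$.

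Since $|y_j|\le1/w_j$, estimate (\ref{weight}) gives
\begin{equation}\label{slow}
\dot I=-\kappa\chi_k\,\partial_\psi F\;p+o(\kappa)=O(\delta^3),\qquad\dot\theta=\omega+I+O(\delta^3).
\end{equation}
By periodicity there is $I^*$ with $T(\omega+I^*)\in2\pi\Z^n$ and $I(t)=I^*+O(\delta^3)$. It satisfies the inequalities in (\ref{Gamma}), so it belongs to some $\Gamma_{k'}$. The support of $\chi_k$ has positive distance from the union of the $\Gamma_{k'}$ with $k'\ne k$. Hence $I^*\in\Gamma_k$. It follows that $\chi_k=1$ along the orbit and that $\dot\psi=O(\delta^3)$.

At some time $p\cdot\dot I=0$, and at that time $\partial_\psi F=o(1)$ by (\ref{slow}). By (\ref{trap}) there is $\nu$ such that, for all $t$,
$$\psi(t)=\psi_\nu+O(\delta^2),\qquad\dot\vartheta(t)=1/\tau(I^\nu)+O(\delta^2).$$
Consider the $T$--periodic function $Z:=w_{j_\nu}y_{j_\nu}e^{-\ii l_\nu\vartheta}$, which satisfies $|Z|\le1$. The equation for $y_{j_\nu}$ and (\ref{res}) give
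$$\dot Z=O(L\delta^2)+\ii\delta\sum_{l=1}^Le^{\ii(l-l_\nu)\vartheta}.$$
For an integer $m\ne0$ one has $\int_0^Te^{\ii m\vartheta}\dot\vartheta\,dt=0$, and so $\int_0^Te^{\ii m\vartheta}dt=O(\delta^2)$ uniformly in $m$. Integrating the equation for $Z$ over a period, we find
$$0=\ii\delta T+O(L\delta^2).$$
This is impossible for large $J$, because $L\delta\to0$. Theorem \ref{sharp} is proved.

\section{Applications}

In this section $x$ denotes the space variable, and $n\ge2$ is arbitrary.

\subsection{The Schr\"odinger equation on an interval}

Consider
\begin{equation}\label{nls}
-\ii u_t=-u_{xx}+V(x)u\pm|u|^2u+\partial_{\bar u}F(x,u),\qquad u(t,0)=u(t,\pi)=0 .
\end{equation}
Here $V\in C^2[0,\pi]$ is real, and $F$ is real, smooth and $O(|u|^6)$. No gauge invariance is assumed. Let $\lambda_j,\varphi_j$ be the Dirichlet eigenvalues and the real normalized eigenfunctions of $-\partial_x^2+V$. Writing $u=\sum z_j\varphi_j$, we obtain (\ref{ham}) with $\omega_j=\lambda_j$ and $P_3=P_5=0$. For $w_j=j$ one has $E=H^1_0$, and (S) holds with $d=0$. Denote by $[W]$ the mean of $W$ on $[0,\pi]$.

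\begin{lemma}\label{SL}
Uniformly for $V,W$ in bounded sets of $C^2$,
$$\int_0^\pi W\varphi_j^2=[W]+O(j^{-2}),\qquad\lambda_j=j^2+[V]+O(j^{-2}).$$
\end{lemma}

\begin{proof}
We may assume $[W]=0$. The function $\mathcal E=\varphi_j'^2+(\lambda_j-V)\varphi_j^2$ has derivative $-V'\varphi_j^2$, so it is constant up to $O(1)$. Moreover
$$4\lambda_j\varphi_j^2=2\mathcal E+4V\varphi_j^2-(\varphi_j^2)''.$$
Multiplying by $W$ and integrating by parts twice, we get $\lambda_j\int W\varphi_j^2=O(1)$. The second formula follows from the first, since $\frac d{dt}\lambda_j(tV)=\int V\varphi_j(tV)^2$.
\end{proof}

With $G_{ij}=\int\varphi_i^2\varphi_j^2$, the coefficients of $P_4$ give
\begin{equation}\label{AB}
A_{ij}=\pm(2-\delta_{ij})G_{ij},\qquad(B_j)_i=\pm2G_{ij}.
\end{equation}
By lemma \ref{SL}, the expansions in (AS) hold whenever $\det A\ne0$.

Let first $V=0$; this computation is that of [KP96]. The monomial $z_iz_j\bar z_k\bar z_l$ occurs only if $(i\pm j)^2=(k\pm l)^2$ for some signs. Its divisor is an integer. If the divisor vanishes, then $ij=kl$ and so $\{i,j\}=\{k,l\}$. Thus (NR$'$) holds. One has $A_{ij}=\pm(4-\delta_{ij})/2\pi$, which is invertible, and
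$$v_j=v=\frac4{4n-1}(1,\dots,1)\notin\Z^n,\qquad\hat\Omega_j=j^2-\frac4{4n-1}\sum_{i\le n}i^2>0\quad(j>n).$$

For general $V$ we require $\det A\ne0$, $\hat\Omega_j\ne0$ and $v\cdot e_1\notin\Z$, and that the divisors in (NR$'$) do not vanish. After multiplication by $\det A$, these are countably many conditions, each saying that an analytic function of $V$ is nonzero. None of these functions vanishes identically. For the first three kinds this was seen at $V=0$. For a divisor, the differential at $V=0$ is a nontrivial combination of the independent functions $\sin^2jx$. By Baire's theorem the conditions hold on a dense set.

By lemma \ref{SL}, locally uniformly in $V$, all but finitely many of the $\hat\Omega_j$ exceed $1$ in modulus. The same is true of the divisors, after cancelling equal indices. So the set is open, and (NR$'$) holds on it.

\emph{Corollary \ref{main} therefore applies to (\ref{nls}) for all $V$ in an open dense subset of $C^2[0,\pi]$, which contains $V=0$ and does not depend on $F$.}

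\subsection{The Schr\"odinger equation in higher dimension}

On $\T^D$, with $F$ as above, consider
\begin{equation}\label{nlsD}
-\ii u_t=-\Delta u+V*u\pm|u|^2u+\partial_{\bar u}F(x,u).
\end{equation}
The frequencies are $|a|^2+V_a$, $a\in\Z^D$. We take the multipliers $V_a$ in the space of real sequences with $\sup(1+|a|)^{2D}|V_a|<\infty$. Select any $n$ modes and list them first. List the others by increasing $|a|$, so that the index $j$ is comparable to $|a|^D$. In $E=H^s$, $s>D/2$, condition (S) holds with $d=0$. Formula (\ref{AB}) holds with constant $G_{ij}$. Hence $\det A\ne0$ and $v_j=\frac2{2n-1}(1,\dots,1)$, and (AS) holds with $c=0$.

The divisors in (NR$'$) and the $\hat\Omega_j$ are nonconstant affine functions of $V$. We require them to be nonzero. We also require $V_a-V_b\notin\Z$ for distinct selected modes $a,b$. These conditions hold on a dense set.

By conservation of momentum, all but finitely many of the monomials in (NR$'$) contain two large modes. Their divisors are either large, or lie in $V_a-V_b+\Z+o(1)$ with $a\ne b$ selected. So (NR$'$) and (ND) hold in a neighbourhood of each $V$ in our dense set.

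\emph{Corollary \ref{main} therefore applies to (\ref{nlsD}), in every dimension, for an open dense set of multipliers.}

\subsection{The wave equation}

Consider, with Dirichlet conditions on $[0,\pi]$,
\begin{equation}\label{nlw}
u_{tt}-u_{xx}+V(x)u\pm u^3+f(x,u)=0 .
\end{equation}
Here $f$ is smooth and $O(u^5)$, and $V$ lies in the convex open subset of $C^2$ where $\lambda_1>0$. Put $\omega_j=\sqrt{\lambda_j}$, $u=\sum(z_j+\bar z_j)\varphi_j/\sqrt{2\omega_j}$ and $w_j=j^{1/2}$. Then (S) holds with $d=1$. Formula (\ref{AB}) holds with $G_{ij}$ replaced by $3G_{ij}/(4\omega_i\omega_j)$. If $\det A\ne0$, lemma \ref{SL} gives the expansions in (AS), with $N_j=j^2$ and $c=[V]/2$.

For a constant $V=m>0$ the matrix $A$ is invertible, and
$$v=\frac{4\omega}{4n-1},\qquad\omega_j\hat\Omega_j=j^2-\frac{m+4\sum_{i\le n}i^2}{4n-1}.$$
Since $\omega_2^2-\omega_1^2=3$, the relation $v\in\Z^n$ would force $(4n-1)^2$ to divide $48$. So (AS) holds, and (ND) holds outside a discrete set of $m$. By Lemma 4 of [P\"os96], a divisor $\pm\omega_i\pm\omega_j\pm\omega_k\pm\omega_l$ with $i\pm j\pm k\pm l=0$, whose terms do not cancel in pairs, has modulus at least $C^{-1}m\,(\min(i,j,k,l)^2+m)^{-3/2}$. This gives (NR$'$).

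For general $V$ we argue as for (\ref{nls}), with a suitable constant in place of $V=0$. We add the conditions $\omega\cdot p\notin\Z$ for $|p|_1=2$. Since $\omega_j=j+O(1/j)$, they keep the divisors with two large indices away from zero, locally uniformly in $V$.

\emph{Corollary \ref{main} therefore applies to (\ref{nlw}) for an open dense set of potentials with $\lambda_1>0$. It also applies for every constant mass $m>0$ different from the numbers $(4n-1)j^2-4\sum_{i\le n}i^2$, $j>n$.}

\section{Appendix: Proof of proposition \ref{nf}}

We use Lie transforms, as in [BB05]. To avoid separation conditions, we solve the homological equation by an integral along the linear flow, a device familiar from linear operator equations [BDM83].

Call a real polynomial \emph{admissible} if its gradient is a bounded polynomial map from $E$ to $E_d$. By (S) the Taylor polynomials of $P$ are admissible. The terms of an admissible polynomial with prescribed degrees in each $x_i$, in each $\bar x_i$, in $y$ and in $\bar y$ form, together with their conjugates, an admissible polynomial. Indeed, they are obtained by multiplying these variables by scalars and taking finite linear combinations. The diagonal part of an admissible term $I_i\langle By,y\rangle$ is admissible too, because the diagonal entries of $B$ are $O(j^{-d})$.

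Let $U_t$ be the flow of $H_0$. It is unitary and strongly continuous on $E$ and on $E_d$.

\begin{lemma}
Let $Q$ be homogeneous and admissible, and suppose that all its monomials have divisors of modulus at least $\gamma>0$. Then there is an admissible $\chi$ of the same degree with $\frac d{dt}\chi\circ U_t=Q\circ U_t$.
\end{lemma}

\begin{proof}
Take a real Schwartz function $g$ with integral $1$ and Fourier transform supported in $(-\gamma,\gamma)$. The function $h(t)=\int_{-\infty}^tg-\mathbf 1_{t>0}$ is integrable, and
$$\int h(t)e^{\ii\lambda t}dt=\frac1{\ii\lambda}\qquad\text{for }|\lambda|\ge\gamma .$$
Thus $\chi:=\int h(t)\,Q\circ U_t\,dt$ is admissible. It is obtained by dividing each monomial of $Q$ by $\ii$ times its divisor. This proves the identity for finitely supported $z$. In integrated form, it extends to $E$ by density.
\end{proof}

For $m=3,4,5$ in turn, let $Q$ be the sum of the monomials of degree $m$ in the current Hamiltonian which are at most quadratic in $y$, with the following exceptions. Under (NR) we leave out $I_iI_{i'}$ and $I_iy_j\bar y_{j'}$. Under (NR$'$) we leave out $I_iI_{i'}$ and $I_i|y_j|^2$.

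In both cases the lemma applies. Under (NR$'$) this is because the step $m=3$ is empty, and the step $m=4$ does not alter the terms of degree five. Let $\Phi^t$ be the flow of $\chi$ near the origin. By the identity of the lemma, the vector field of $\chi$ is also a bounded polynomial on the domain of the generator of $U_t$. The usual computation is therefore valid on that dense subspace, and gives
$$H\circ\Phi^1=H_0-\int_0^1Q\circ\Phi^t\,dt+P\circ\Phi^1 .$$
This removes $Q$ and changes no other term of degree at most $m$. Since $\Phi^t-\mathrm{id}$ is smooth with values in $E_d$, the operators $(D\Phi^t)^{-1}$ preserve $E_d$. Hence the new perturbation satisfies (S). After the three steps the Hamiltonian has the form (\ref{normal}).

\section*{References}
\footnotesize
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[ACE87] Ambrosetti, A., Coti Zelati, V., Ekeland, I.: {\sl Symmetry breaking in Hamiltonian systems}, J. Differential Equations {\bf 67} (1987), 165--184.

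[BB05] Bambusi, D., Berti, M.: {\sl A Birkhoff--Lewis type theorem for some Hamiltonian PDEs}, SIAM J. Math. Anal. {\bf 37} (2005), 83--102. We refer to the version arXiv:math/0310182.

[BBV04] Berti, M., Biasco, L., Valdinoci, E.: {\sl Periodic orbits close to elliptic tori and applications to the three-body problem}, Ann. Sc. Norm. Super. Pisa (5) {\bf 3} (2004), 87--138.

[BeBo08] Berti, M., Bolle, P.: {\sl Cantor families of periodic solutions for wave equations via a variational principle}, Adv. Math. {\bf 217} (2008), 1671--1727.

[BDM83] Bhatia, R., Davis, C., McIntosh, A.: {\sl Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. {\bf 52/53} (1983), 45--67.

[BD06] Biasco, L., Di Gregorio, L.: {\sl Time periodic solutions for the nonlinear wave equation with long minimal period}, SIAM J. Math. Anal. {\bf 38} (2006), 1090--1125.

[BD10] Biasco, L., Di Gregorio, L.: {\sl A Birkhoff--Lewis type theorem for the nonlinear wave equation}, Arch. Ration. Mech. Anal. {\bf 196} (2010), 303--362.

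[BL34] Birkhoff, G.D., Lewis, D.C.: {\sl On the periodic motions near a given periodic motion of a dynamical system}, Ann. Mat. Pura Appl. (4) {\bf 12} (1934), 117--133.

[GP06] Gentile, G., Procesi, M.: {\sl Conservation of resonant periodic solutions for the one-dimensional nonlinear Schr\"odinger equation}, Commun. Math. Phys. {\bf 262} (2006), 533--553.

[GP09] Gentile, G., Procesi, M.: {\sl Periodic solutions for a class of nonlinear partial differential equations in higher dimension}, Commun. Math. Phys. {\bf 289} (2009), 863--906.

[KP96] Kuksin, S.B., P\"oschel, J.: {\sl Invariant Cantor manifolds of quasi-periodic oscillations for a nonlinear Schr\"odinger equation}, Ann. of Math. {\bf 143} (1996), 149--179.

[P\"os96] P\"oschel, J.: {\sl Quasi-periodic solutions for a nonlinear wave equation}, Comment. Math. Helv. {\bf 71} (1996), 269--296.

[Rab78] Rabinowitz, P.H.: {\sl Free vibrations for a semilinear wave equation}, Comm. Pure Appl. Math. {\bf 31} (1978), 31--68.

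\end{document}
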